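\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\title{Two Colours Suffice for Digraphs of Bounded Genus and Large Digirth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dichromatic number of a digraph is the least number of acyclic sets into which its vertices can be partitioned. Li and Mohar proved that it is at most two for planar digraphs in which every directed cycle has length at least four. We show that long directed cycles have the same effect on every surface: a digraph of Euler genus $g\ge 1$ in which every directed cycle has length at least $25000g$ has dichromatic number at most two. The required length must grow polynomially with $g$, and no length is sufficient for apex digraphs.
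\end{abstract}

\section{Introduction}

A digraph is \emph{$k$-dicolourable} if its vertices can be coloured with $k$ colours so that no directed cycle is monochromatic. The least such $k$ is its \emph{dichromatic number}, introduced by Neumann-Lara \cite{NL}. Thus a digraph is 2-dicolourable exactly when it has two disjoint feedback vertex sets. The \emph{digirth} of a digraph is the length of a shortest directed cycle, and an \emph{oriented graph} is an orientation of a simple graph.

Neumann-Lara and, independently, \v{S}krekovski (see \cite{Bokal}) conjectured that planar oriented graphs are 2-dicolourable. Harutyunyan and Mohar \cite{HM} proved this for digirth at least five, and Li and Mohar \cite{LM} for digirth at least four. Aboulker, Havet, Knauer and Rambaud \cite{AHKR} showed that every surface other than the sphere carries an oriented graph that needs three colours. They also derived from a theorem of Kostochka and Stiebitz \cite{KS} that a minimal oriented graph of Euler genus $g$ that needs four colours has at most $9g-14$ vertices. So on a fixed surface, large digirth brings the dichromatic number down to three.

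This leaves the question of whether large digirth brings it down to two, as it does in the plane. To our knowledge the answer was not known for any other surface. We prove that it does on all of them.

\begin{theorem}\label{thm:main}
Let $D$ be a digraph embedded in a surface of Euler genus $g\ge 1$, orientable or not.
\begin{enumerate}[(i)]
\item If $D$ has digirth at least $25000g$, then $D$ is 2-dicolourable.
\item If $D$ has digirth at least $9$, then $D$ can be made 2-dicolourable by deleting at most $7500g$ vertices.
\end{enumerate}
\end{theorem}

Both parts come from a statement that makes no assumption on the digirth. A \emph{hole} is an induced cycle on at least four vertices. A hole of an oriented graph is \emph{directed} if it is oriented as a directed cycle.

\begin{theorem}\label{thm:holes}
Let $D$ be an oriented graph embedded in a surface of Euler genus $g\ge 1$. There are a 2-colouring of $V(D)$ and a set $S$ of at most $7500g$ vertices such that every monochromatic directed hole has length less than $25000g$, and has length at most $8$ if it avoids $S$.
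\end{theorem}

A shortest monochromatic directed cycle of $D$, or of $D-S$, is induced. Hence Theorem~\ref{thm:holes} implies Theorem~\ref{thm:main}.

In Section~\ref{sec:examples} we show that the digirth in part (i) has to be $\Omega(g^{1/3})$ and that the number of deleted vertices in part (ii) has to be $\Omega(g)$. We also show that part (i) does not extend to proper minor-closed classes. It fails for digraphs of treewidth at most four that become planar when one vertex is deleted.

\subsection{Our techniques}

In the plane one can ignore the orientation, because every planar graph has a 2-colouring whose only monochromatic cycles are triangles \cite{Th95}. This is not possible on other surfaces. There, as in the game of Hex, every 2-colouring of a triangulation has a monochromatic non-contractible cycle. We must therefore allow long monochromatic cycles and make sure that none of them is directed.

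We start from a shortest subgraph that cuts the surface into a disk, an object studied by Erickson and Har-Peled \cite{EH}, and we colour it red. Cutting along shortest cycles to reach a planar colouring problem is a standard method; see \cite{Th93}. The subgraph consists of $O(g)$ paths, and we block each long one. If the surface is wide beside the path, we find two induced detours that traverse one edge in opposite directions. One of them is not a directed path, and we reroute along it. If the surface is narrow, the path runs through a tube, and we place a short blue cycle around the tube between two short red cycles.

Next we add blue trees that stop any red path from bypassing a blocked place. What remains is planar once the red and the blue vertices are contracted, and we colour it with the planar theorem. Finally, we choose the red and blue trees as small as possible. This forces the holes that stay close to them to be short. We have not tried to optimize the constants.

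\section{Preliminaries}

Surfaces are closed and connected, and the Euler genus of $\Sigma$ is $2-\chi(\Sigma)$. We refer to \cite{MT} for the basic theory of embedded graphs. A \emph{triangulation} is an embedded simple graph whose faces are open disks bounded by triangles. Paths, cycles, distances and connectivity are undirected unless we say otherwise. A vertex set is \emph{connected} if it induces a connected subgraph. Our two colours are red and blue.

Homology is taken over $\mathbb{Z}_2$. A subgraph of a triangulation of $\Sigma$ is \emph{filling} if it is connected and its cycles generate $H_1(\Sigma;\mathbb{Z}_2)$.

We use one result on colouring. It is due to Thomassen and was found again by Knauer, Rambaud and Ueckerdt.

\begin{theorem}[\cite{Th95,KRU}]\label{thm:planar}
The vertices of every planar graph can be 2-coloured so that no cycle of length at least four is monochromatic.
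\end{theorem}

We also need four elementary topological facts. They are proved in Section~\ref{sec:topology}.

\begin{prop}\label{prop:triangulate}
A simple graph embedded in a surface $\Sigma$ is an induced subgraph of a triangulation of $\Sigma$.
\end{prop}

\begin{prop}\label{prop:faces}
Let $G$ be a triangulation, let $G[R]$ be filling, and let $Q$ be the vertex set of a component of $G-R$. Then $Q$ is the set of vertices inside a face $F$ of $G[R]$. The face $F$ is an open disk, and every face of $G$ inside $F$ has a vertex in $Q$.
\end{prop}

\begin{prop}\label{prop:crosscut}
Let $G,R,Q$ be as in Proposition~\ref{prop:faces}, and let $E'\subseteq E(G[R])$. Let $B\subseteq Q$ be empty or connected, and suppose that it contains every vertex of $Q$ that forms a face of $G$ with an edge of $E'$. Let $J=uq_1\dots q_sv$ be a walk with $u,v\in R$ in which $q_1\dots q_s$ is a nonempty path in $Q\setminus B$. Then $J$ is homotopic, with its ends fixed, to a walk in $G[R]-E'$.
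\end{prop}

\begin{prop}\label{prop:hex}
Let $a,c$ be boundary vertices of a triangulated disk $\Delta$. Suppose that a set $Y\subseteq V(\Delta)\setminus\{a,c\}$ meets every $a$--$c$ path. Then $\Delta[Y]$ contains a path from one of the two boundary arcs between $a$ and $c$ to the other.
\end{prop}

\section{Colouring a triangulation from a skeleton}

In this section and the next, $G$ is a triangulation of a surface $\Sigma$ of Euler genus $g\ge1$, with a fixed orientation of its edges.

\begin{definition}\label{def:skeleton}
A \emph{skeleton} is a triple $(R,X,\Gamma)$ of vertex sets with $\Gamma\subseteq X\subseteq R$ and $X\neq\emptyset$ such that
\begin{enumerate}[({S}1)]
\item $G[R]$ is filling;
\item $\Gamma$ is independent, and each vertex of $\Gamma$ has exactly two neighbours in $R$, both in $X$;
\item every cycle of $G[R\setminus\Gamma]$ is homologous to a sum of cycles of $G[X]$.
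\end{enumerate}
The vertices of $\Gamma$ are \emph{gates}, and the edges of $G[R]$ incident with them are \emph{gate edges}. A gate is \emph{closed} if its two gate edges both enter it or both leave it.

A \emph{sleeve} is a closed annulus in $\Sigma$ bounded by two disjoint cycles of $G[X\setminus\Gamma]$, together with a \emph{middle cycle} of $G$. The middle cycle has at most $20$ vertices, lies in the interior of the annulus, and separates its two boundary cycles. A family of pairwise disjoint sleeves \emph{seals} the skeleton if each gate either lies in the interior of a sleeve, or is closed and lies in no sleeve.
\end{definition}

\begin{theorem}\label{thm:colour}
Suppose that $G$ has a skeleton $(R,X,\Gamma)$ sealed by $k$ sleeves, and put $\tau=|X|+4|\Gamma|+22k$. Then there are a 2-colouring of $V(G)$ and a set $S$ of at most $14\tau$ vertices such that every monochromatic directed hole has length at most $42\tau$, and has length at most $8$ if it avoids $S$.
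\end{theorem}

The proof uses two lemmas. The first colours the planar parts. Given disjoint vertex sets $U,R,B$, let $G\langle U,R,B\rangle$ be the graph obtained from $G[U]$ by adding two adjacent vertices $r$ and $b$. We join $r$ to the vertices of $U$ that have a neighbour in $R$, and $b$ to those that have a neighbour in $B$.

\begin{lemma}\label{lem:extend}
If $G\langle U,R,B\rangle$ is planar, then $U$ has a 2-colouring in which
\begin{enumerate}[(a)]
\item no cycle of length at least four is monochromatic;
\item every red path whose ends both have a neighbour in $R$ has at most two vertices;
\item every blue path whose ends both have a neighbour in $B$ has at most two vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a 4-cycle and glue a copy of $G\langle U,R,B\rangle$ to each of its edges along $rb$. The result is planar, so we may colour it by Theorem~\ref{thm:planar}. The 4-cycle is not monochromatic, so in some copy $r$ and $b$ have different colours. Use the colouring of that copy, naming the colours so that $r$ is red. Then (a) holds. A path violating (b) or (c) would form a monochromatic cycle of length at least four with $r$ or $b$.
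\end{proof}

The second lemma bounds the holes that stay close to a smallest connected set.

\begin{lemma}\label{lem:steiner}
Let $\emptyset\neq Y\subseteq W\subseteq V(G)$, and let $T$ be a smallest connected set with $Y\subseteq T\subseteq W$. Call two vertices of $T$ \emph{linked} if they are at distance at most three in $G[W]$ or lie in the same component of $G[Y]$. There is a set $S_T\subseteq T$ of at most $14|Y|$ vertices with the following property.

Let $Z$ be a hole of $G$ in which some vertices of $V(Z)\cap T$ are marked. Suppose that any three consecutive vertices of $Z$ include a marked one, and that marked vertices that follow each other around $Z$ are linked. Then $|Z|\le 42|Y|$. If no marked vertex is in $S_T$, then $|Z|\le 8$.
\end{lemma}

\begin{proof}
Fix a spanning tree of $G[T]$. Its leaves are in $Y$, by the minimality of $T$. Call a vertex a \emph{node} if it is in $Y$ or has degree at least three in the tree. There are at most $2|Y|$ nodes, and they divide the tree into at most $2|Y|$ paths, which we call \emph{segments}. A \emph{triple} consists of three consecutive inner vertices of a segment. Deleting a triple leaves two subtrees, its \emph{sides}.

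Vertices on different sides of a triple are not linked. Indeed, suppose that a path of length at most three in $G[W]$ joined the two sides. Replacing the triple by the inner vertices of this path would give a smaller connected set containing $Y$. In particular no edge joins the two sides, so each component of $G[Y]$ lies on one side.

Suppose that the middle vertex $t$ of a triple is marked. As $Z$ is induced, the other two vertices of the triple can appear on the path $Z-t$ only as its ends. So if we list the marked vertices outside the triple in their order on $Z-t$, each is linked to the next. They all lie on one side. Numbering the inner vertices of a segment in order, we conclude that
\begin{equation}\label{eq:spread}
\text{there are no marked inner vertices $t_h,t_i,t_j$ with $h\le i-2$ and $j\ge i+2$.}
\end{equation}
Thus each segment has at most four marked inner vertices. At most $10|Y|$ vertices are marked, and $|Z|\le 30|Y|\le 42|Y|$.

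Let $S_T$ consist of the vertices within distance three of a node in the tree. Then $|S_T|\le 2|Y|+6\cdot 2|Y|=14|Y|$. A vertex $t\in T\setminus S_T$ has a triple immediately on either side of it in its segment, so every other vertex linked to $t$ lies in one of these two triples. Hence, if no marked vertex is in $S_T$, all marked vertices are inner vertices of one segment.

If at most two vertices are marked, then $|Z|\le 6$. If three are marked, then \eqref{eq:spread} shows that two of them are adjacent. If four are marked, it shows that the first two are adjacent and the last two are adjacent. Adjacent vertices of a hole are consecutive on it, so $|Z|\le 7$ and $|Z|\le 8$ in these two cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
Keep $X$ and $\Gamma$ fixed, and choose $R$ as small as possible subject to $(R,X,\Gamma)$ being a skeleton. By (S2) this does not change the gate edges, so the same sleeves seal the skeleton. We call the vertex sets of the components of $G[R\setminus\Gamma]$ \emph{pieces}. Each piece meets $X$, since it either equals $R$ or contains an end of a gate edge.

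For each component $Q$ of $G-R$, let $Y_Q$ be the set of vertices of $Q$ that form a face with a gate edge. These sets have at most $4|\Gamma|$ vertices in total. Let $B_Q$ be a smallest connected subset of $Q$ containing $Y_Q$, with $B_Q=\emptyset$ if $Y_Q=\emptyset$. We call the components of the graphs $G[Q\setminus B_Q]$ \emph{pockets}. Proposition~\ref{prop:crosscut}, applied with $E'$ the set of gate edges, shows that
\begin{equation}\label{eq:pocket}
\text{the neighbours in $R$ of a pocket either lie in one piece or consist of one gate.}
\end{equation}
For a piece $T$, let $W_T$ be the union of $T$ and all pockets that have a neighbour in $T$.

\begin{claim}\label{cl:minimal}
Each piece $T$ is a smallest connected set with $X\cap T\subseteq T\subseteq W_T$.
\end{claim}

\begin{proof}
A cycle of $G[W_T]$ that avoids $T$ lies in a disk by Proposition~\ref{prop:faces}. A cycle of $G[W_T]$ that meets $T$ is homotopic to a closed walk in $G[T]$, by Proposition~\ref{prop:crosscut} applied to each of its passages through a pocket. Together with (S3), this shows that every closed walk in $G[W_T]$ is homologous to a sum of cycles of $G[X]$.

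Let $T'$ be any connected set with $X\cap T\subseteq T'\subseteq W_T$, and put $R'=(R\setminus T)\cup T'$. It is enough to show that $(R',X,\Gamma)$ is a skeleton. By \eqref{eq:pocket}, no vertex of $W_T\setminus T$ has a neighbour in $R\setminus T$. So (S2) holds, and the pieces of $R'$ are $T'$ and the other pieces of $R$. The previous paragraph then gives (S3).

Every edge from $T$ to $R\setminus T$ is a gate edge and so has an end in $X\cap T$. Therefore $G[R']$ is connected. Let $C$ be a cycle of $G[R]$. If $C$ lies in $T$, it is homologous to a sum of cycles of $G[X]\subseteq G[R']$. Otherwise replace each maximal subpath of $C$ in $T$ by a path in $T'$ with the same ends. We obtain a closed walk in $G[R']$ that differs from $C$ by closed walks in $G[W_T]$. In both cases the class of $C$ is generated by cycles of $G[R']$, and (S1) follows.
\end{proof}

\medskip\noindent\emph{The colouring.}
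Let $R_0$ be the set of vertices of $R$ that are not in the interior of a sleeve, and colour $R_0$ red. It contains the boundary cycles of all sleeves. So each component $Q$ of $G-R$ lies in the interior of a sleeve or is disjoint from all sleeves.

Suppose that $Q$ is disjoint from all sleeves. Colour $B_Q$ blue. By Proposition~\ref{prop:faces}, $Q$ is the set of vertices inside a face of $G[R]$ that is an open disk. Collapse the complement of this disk to a point $r$, which produces a sphere, and contract $B_Q$ to a vertex $b$. Then $r$ and $b$ are adjacent, since the vertices of $Y_Q$ have neighbours in $R$. (If $B_Q=\emptyset$, we attach $b$ to $r$ as a leaf.) Thus $G\langle Q\setminus B_Q,R,B_Q\rangle$ is planar, and we colour $Q\setminus B_Q$ by Lemma~\ref{lem:extend}.

Now consider a sleeve with boundary cycles $C_1,C_3$, middle cycle $C_2$ and set of interior vertices $I$. For $i\in\{1,3\}$, take a shortest path from $C_2$ to $C_i$ in the annulus between them, and let $y_i$ be its last vertex before $C_i$. Put $Y_I=V(C_2)\cup\{y_1,y_3\}$. This set has at most $22$ vertices and lies in one component of $G[I]$. Let $B_I$ be a smallest connected subset of $I$ containing $Y_I$, and colour it blue. Let $U_i$ be the set of vertices of $I\setminus B_I$ between $C_2$ and $C_i$. Contracting $C_i$ and $B_I$ shows that $G\langle U_i,V(C_i),B_I\rangle$ is a minor of the planar graph drawn in the sleeve. We colour $U_i$ by Lemma~\ref{lem:extend}. Note that all neighbours of $U_i$ lie in $U_i\cup V(C_i)\cup B_I$.

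Every vertex now has a colour. We apply Lemma~\ref{lem:steiner} to the following choices of $(Y,T,W)$:
\[
(X\cap T,\,T,\,W_T)\ \text{for each piece},\qquad (Y_Q,B_Q,Q)\ \text{when } Y_Q\ne\emptyset,\qquad (Y_I,B_I,I)\ \text{for each sleeve}.
\]
For the pieces this is allowed by Claim~\ref{cl:minimal}. The sets $Y$ have total size at most $\tau$. So the union $S$ of the sets supplied by the lemma has at most $14\tau$ vertices. It remains to show that each monochromatic directed hole $Z$ can be marked as Lemma~\ref{lem:steiner} requires, for one of these choices.

\medskip\noindent\emph{Blue holes.}
A blue hole avoids $R_0$. So it lies in a component $Q$ outside the sleeves, or in the interior $I$ of a sleeve. Mark its vertices in $B_Q$ or in $B_I$, respectively. By parts (a) and (c) of Lemma~\ref{lem:extend}, no three consecutive vertices are unmarked. Hence marked vertices that follow each other are at distance at most three in $G[Q]$ or $G[I]$, and they are linked.

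\medskip\noindent\emph{Red holes.}
Mark the vertices of $Z$ in $R_0$. A connected set of unmarked vertices of $Z$ lies in a pocket outside the sleeves or in one of the sets $U_i$. By parts (a) and (b) of Lemma~\ref{lem:extend}, no three consecutive vertices are unmarked.

No marked vertex is a gate. Suppose that $z$ is one. Then $z$ is closed and lies in no sleeve. Since $Z$ is directed, it does not use both gate edges at $z$, so a neighbour of $z$ on $Z$ lies in a pocket outside the sleeves. By \eqref{eq:pocket}, the next marked vertex in that direction is $z$ itself. This gives $|Z|\le3$, a contradiction.

Let $u,v$ be marked vertices that follow each other on $Z$. If they are consecutive on $Z$, they lie in the same piece. If the vertices between them lie in a pocket outside the sleeves, then by \eqref{eq:pocket} both lie in one piece $T$, and their distance in $G[W_T]$ is at most three. If the vertices between them lie in a set $U_i$, then $u$ and $v$ lie on $C_i$, which is a cycle of $G[X\setminus\Gamma]$. So all marked vertices lie in a single piece $T$, and those that follow each other are linked with respect to $(X\cap T,T,W_T)$.
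\end{proof}

\section{Finding a sealed skeleton}

\begin{theorem}\label{thm:skeleton}
The triangulation $G$ has a skeleton $(R,X,\Gamma)$ with $|X|\le 450g$ and $|\Gamma|\le 3g$ that is sealed by at most $3g$ sleeves.
\end{theorem}

We first note that this completes the proof of our main result.

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
By Proposition~\ref{prop:triangulate}, the underlying graph of $D$ is an induced subgraph of a triangulation $G$ of the same surface. Orient the new edges arbitrarily. Every directed hole of $D$ is a directed hole of $G$. By Theorem~\ref{thm:skeleton}, we may apply Theorem~\ref{thm:colour} with $\tau\le 450g+12g+66g=528g$. Then $14\tau\le 7500g$ and $42\tau<25000g$. Restrict the colouring and the set $S$ to $V(D)$.
\end{proof}

A \emph{cut graph} is a connected subgraph of $G$ whose complement in $\Sigma$ is an open disk. One is obtained by deleting the edges dual to a spanning tree of the dual graph, and every cut graph is filling. Let $K$ be a cut graph with the fewest edges. It has minimum degree at least two, and $|E(K)|-|V(K)|=g-1$ by Euler's formula.

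The vertices of degree at least three divide $K$ into \emph{branches}, which are paths whose two ends may coincide. If $K$ is a cycle, we regard it as one branch starting at an arbitrary vertex. Otherwise, suppressing the vertices of degree two gives a multigraph of minimum degree at least three, and so there are at most $3g-3$ branches. In either case there are at most $3g$.

Cutting $\Sigma$ along $K$ gives a triangulated closed disk $\Delta$. Each branch $p_0p_1\dots p_n$ appears twice on the boundary of $\Delta$, as a \emph{first copy} $p'_0\dots p'_n$ and a \emph{second copy} $p''_0\dots p''_n$. Vertices and edges outside $K$ appear once. An \emph{ear} is a path in $\Delta$ between two distinct boundary vertices that has no other vertex, and no edge, on the boundary.

\begin{lemma}\label{lem:geodesic}
Let $p_0\dots p_n$ be a branch, and let $\ell<\min(i,n-i)$. Every vertex of $K$ at distance at most $\ell$ from $p_i$ in $G$ is of the form $p_j$ with $|i-j|\le\ell$.
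\end{lemma}

\begin{proof}
Split a path from $p_i$ at its vertices in $K$. By induction on $\ell$, it suffices to treat a path that is an edge of $K$, which is trivial, or that comes from an ear $J$ of length $\ell$. In the second case, exactly one end of $J$ is a copy of $p_i$.

The ear divides $\Delta$ into two disks, which are the two faces of $K\cup J$. Call an edge of $K$ \emph{split} if its two copies lie in different disks. For $0<j<n$, the edges $p_{j-1}p_j$ and $p_jp_{j+1}$ differ in being split exactly when precisely one copy of $p_j$ is an end of $J$. So one of the two edges at $p_i$ is split, and by symmetry we may assume that it is $p_ip_{i+1}$.

Suppose that the other end of $J$ is not a copy of any of $p_{i+1},\dots,p_{i+\ell}$. Then these vertices have degree two in $K\cup J$. Deleting $p_ip_{i+1}$ from $K\cup J$ merges its two faces into one disk. We can then delete $p_{i+1},\dots,p_{i+\ell}$ one after another as leaves. We have added $\ell$ edges to $K$ and removed $\ell+1$, and the result is a cut graph. This contradicts the choice of $K$.
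\end{proof}

Call a branch $p_0\dots p_n$ \emph{long} if $n\ge120$, and call $p_{30},p_{60},p_{90}$ its \emph{sites}. Lemma~\ref{lem:geodesic} has the following consequences.
\begin{enumerate}[({D}1)]
\item Distinct sites, on the same branch or on different branches, are at distance more than $21$.
\item If a vertex is within distance $10$ of a site $p_i$, then each of its neighbours in $K$ is some $p_j$ with $|i-j|\le 11$.
\item For $2\le j\le n-2$, the only neighbours of $p_j$ in $V(K)$ are $p_{j-1}$ and $p_{j+1}$.
\end{enumerate}

A site $p_i$ is \emph{wide} if the only boundary vertices within distance $10$ of $p_i'$ in $\Delta$ are $p'_{i-10},\dots,p'_{i+10}$. Otherwise it is \emph{narrow}. A wide site leaves room for a closed gate.

\begin{lemma}\label{lem:wide}
Let $p_i$ be a wide site. Then $G$ has an induced path $P$ from $p_{i-9}$ to $p_{i+9}$ such that
\begin{enumerate}[(a)]
\item $P$ is homotopic to $p_{i-9}\dots p_{i+9}$ with its ends fixed, and lies within distance $9$ of $p_i$;
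\item the vertices of $P$ outside $K$ have no neighbours in $K$ other than $p_{i-8},\dots,p_{i+8}$;
\item at some inner vertex of $P$, the two edges of $P$ both enter or both leave.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $\Delta$. Write $v_j=p'_{i+j}$ for $|j|\le10$. By Lemma~\ref{lem:geodesic}, the distance from $v_j$ to $v_k$ is $|j-k|$. Call the distance of a vertex from $v_0$ its \emph{radius}. As the site is wide, the $v_j$ are the only boundary vertices of radius at most $10$.

The vertices of radius $7$ separate $v_0$ from $v_8$, and only $v_{-7}$ and $v_7$ among them are on the boundary. By Proposition~\ref{prop:hex}, there is a path from $v_{-7}$ to $v_7$ all of whose vertices have radius $7$. Let $N^-$ be the set of its vertices within distance one of some $v_j$ with $j<0$. Define $N^+$ in the same way with $j>0$. These sets are disjoint. Choose a subpath $A$ from a vertex $a^-\in N^-$ to a vertex $a^+\in N^+$ that has no other vertex in $N^-\cup N^+$.

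Some vertex $y$ of $A$ is at distance at least four from the boundary. To see this, note that a boundary vertex within distance three of $A$ is some $v_j$ with $4\le|j|\le10$. If there were no such $y$, then two equal or adjacent vertices of $A$ would be within distance three of $v_j$ and of $v_k$, respectively, with $j\le-4$ and $k\ge4$. This is impossible, because $v_j$ and $v_k$ are at distance at least $8$.

Let $y=m_0,m_1,\dots,m_7=v_0$ be a shortest path, so that $m_s$ has radius $7-s$. Put
\[
U_1=\{v_{-9},\dots,v_{-6}\}\cup V(A[a^-,y])\cup\{m_1,m_2\},\qquad
U_2=\{m_3,\dots,m_7\}\cup\{v_0,\dots,v_9\}.
\]
The set $U_2$ is connected. So is $U_1$, since $a^-$ is within distance one of $v_{-8}$, $v_{-7}$ or $v_{-6}$.

The two sets are disjoint, and $m_2m_3$ is the only edge between them. First, $m_3,\dots,m_7$ have radius at most $4$, while every vertex of $U_1$ other than $m_2$ has radius at least $6$. Second, none of $v_0,\dots,v_9$ is within distance one of $U_1$. For $v_{-9},\dots,v_{-6}$ this follows from the distances between the $v_j$. For $A[a^-,y]$ it holds because this path has radius $7$ and avoids $N^+$. For $m_1$ and $m_2$ it holds because they are at distance at least two from the boundary.

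Let $P_1$ be a shortest path from $v_{-9}$ to $v_9$ in $\Delta[U_1\cup U_2]$. It traverses the edge $m_2m_3$ from $m_2$ to $m_3$. The mirror image of this construction uses the sets
\[
\{v_{-9},\dots,v_0\}\cup\{m_3,\dots,m_7\}\qquad\text{and}\qquad \{m_1,m_2\}\cup V(A[y,a^+])\cup\{v_6,\dots,v_9\}.
\]
It gives an induced path $P_2$ from $v_{-9}$ to $v_9$ that traverses the same edge from $m_3$ to $m_2$. Both paths begin with the edge $v_{-9}v_{-8}$, since $v_{\pm8}$ and $v_{\pm9}$ are the only vertices of radius at least $8$ in these sets. So one of $P_1,P_2$ traverses one edge forwards and another edge backwards. Let $P$ be its image in $G$.

The boundary vertices of this path are copies of distinct vertices, so $P$ is a path, and it satisfies (c). Part (a) holds because $\Delta$ is a disk. A vertex of $P$ outside $K$ has radius at most $7$. Each edge of $G$ at such a vertex is therefore an edge of $\Delta$ that ends either outside the boundary or at some $v_j$ with $|j|\le8$. This proves (b). Together with (D3), it also shows that $P$ is induced in $G$.
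\end{proof}

Now let $p_i$ be a narrow site. Take a path of length at most $10$ in $\Delta$ from $p'_i$ to a boundary vertex other than $p'_{i-10},\dots,p'_{i+10}$. By Lemma~\ref{lem:geodesic}, every boundary vertex on it is a copy of some $p_j$ with $|i-j|\le10$. So it ends at a second copy, and it contains an ear from some $p'_a$ to some $p''_b$. The image of this ear and the subpath of the branch between $p_a$ and $p_b$ form a cycle of $G$, which we call the \emph{ring} of the site. The ring lies within distance $10$ of $p_i$. It has at most $9$ vertices outside $K$. Since $|a-b|\le10$ by Lemma~\ref{lem:geodesic}, it has at most $20$ vertices in all. By (D1), rings of distinct sites are disjoint. The next fact is proved in Section~\ref{sec:topology}.

\begin{prop}\label{prop:annulus}
Suppose that the sites $p_{30},p_{60},p_{90}$ of a long branch are narrow, with rings $C_1,C_2,C_3$. Then $C_1$ and $C_3$ bound a closed annulus that meets $K$ only in the interior of this branch. The vertex $p_{60}$ and the cycle $C_2$ lie in the interior of the annulus, and $C_2$ separates $C_1$ from $C_3$ in it.
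\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
Start with $R=V(K)$, and treat each long branch in one of two ways.
\begin{itemize}
\item If the branch has a wide site, choose one such site $p_i$. Replace $p_{i-9}\dots p_{i+9}$ by the path $P$ of Lemma~\ref{lem:wide}. The gate of the branch is a vertex as in part (c) of that lemma.
\item If all three sites are narrow, add the rings $C_1$ and $C_3$ to $R$. The gate of the branch is $p_{60}$. Its sleeve is the annulus of Proposition~\ref{prop:annulus}, with middle cycle $C_2$.
\end{itemize}
Let $\Gamma$ be the set of gates. For each branch $p_0\dots p_n$, long or not, we put into $X$ the vertices $p_j\in R$ with $j\le120$ or $j\ge n-1$. We also put into $X$ the added rings, the gates, and the two neighbours of each gate on its branch or rerouted branch. Each branch contributes at most $150$ vertices, so $|X|\le450g$ and $|\Gamma|\le3g$.

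Condition (S1) holds because we have only replaced subpaths of $K$ by homotopic paths and added cycles that meet $K$.

We check (S2) and (S3) together, by showing that each gate has only two neighbours in $R$ and that every cycle of $G[R]$ through a vertex outside $X$ contains a gate. By (D1), the detours and rings at different sites are disjoint and have no edges between them.

Consider first a rerouted branch. By (D2), (D3) and Lemma~\ref{lem:wide}, each of its vertices strictly between $p_1$ and $p_{n-1}$ has exactly two neighbours in $R$. These vertices include the gate and all vertices of the branch outside $X$. A cycle through one of them contains all of them.

Consider next a branch with three narrow sites. By (D2) and (D3), the gate $p_{60}$ has exactly two neighbours in $R$. So does each vertex of the branch outside $X$, which is some $p_j$ with $120<j<n-1$. For such a vertex, the only neighbours in $R$ of the set $\{p_{61},\dots,p_{j-1}\}\cup V(C_3)$ are $p_{60}$ and $p_j$. A cycle through $p_j$ contains both $p_{j-1}$ and $p_{j+1}$, so it contains $p_{60}$.

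The gates are pairwise non-adjacent by (D1). Hence $(R,X,\Gamma)$ is a skeleton, and the gates on rerouted branches are closed.

Finally, let $\mathcal{A}$ be the sleeve of a branch, and consider the vertices within distance $10$ of a site on another branch. They form a connected set. This set contains the site, which is outside $\mathcal{A}$, and by (D1) it avoids the boundary of $\mathcal{A}$. So it avoids $\mathcal{A}$. In particular, the gates on rerouted branches lie in no sleeve, and the boundary of each sleeve is disjoint from every other sleeve. As sleeves are connected, they are pairwise disjoint. Thus they seal the skeleton.
\end{proof}

\section{Digraphs of large digirth that need three colours}\label{sec:examples}

The first example below is the familiar lexicographic product of two directed cycles. The second follows a colour down a tree, in the spirit of the augmented trees of Alon, Kostochka, Reiniger, West and Zhu \cite{AKRWZ}.

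\begin{prop}\label{prop:examples}
For each $\gamma\ge3$ there are oriented graphs $D_1$ and $D_2$ of digirth $\gamma$ that are not 2-dicolourable, such that $D_1$ has Euler genus at most $\gamma^3+1$, while $D_2$ has treewidth at most four and becomes planar when one vertex is deleted.
\end{prop}

\begin{proof}
For $D_1$, take disjoint directed $\gamma$-cycles $L_i$ for $i\in\mathbb{Z}_\gamma$, and add all arcs from $L_i$ to $L_{i+1}$. A directed cycle either equals some $L_i$ or meets all of them, so the digirth is $\gamma$. In a 2-dicolouring every $L_i$ would contain a red vertex, and these vertices would form a directed cycle. There are $\gamma^2$ vertices and $\gamma^3+\gamma^2$ arcs. By Euler's formula, any cellular embedding has Euler genus at most $\gamma^3+1$.

For $D_2$, take the rooted tree of depth $\gamma-1$ in which every vertex of smaller depth has $\gamma$ children, and direct it away from the root. Put a directed cycle on the children of each non-leaf vertex, and add an arc from every leaf to the root. A directed cycle either consists of siblings or visits every depth, so the digirth is $\gamma$. In a 2-dicolouring every non-leaf vertex would have a child of its own colour. This gives a monochromatic path from the root to a leaf, and hence a monochromatic directed cycle. After deleting the root, every block is a wheel or a cycle. So the remaining graph is planar and has treewidth at most three.
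\end{proof}

The digraph $D_1$ shows that the digirth in Theorem~\ref{thm:main}(i) must be $\Omega(g^{1/3})$. We do not know its correct order between $g^{1/3}$ and $g$. With $\gamma=9$, the disjoint union of $k$ copies of $D_1$ embeds in a surface of Euler genus at most $730k$, and at least $k$ vertices must be deleted to make it 2-dicolourable. So Theorem~\ref{thm:main}(ii) is tight up to the constant factor.

\section{Proofs of the topological propositions}\label{sec:topology}

\begin{proof}[Proof of Proposition~\ref{prop:triangulate}]
Add paths, each with a new inner vertex, until the graph is connected, has an edge, and is cellularly embedded. Consider a face with boundary walk $u_1\dots u_ku_1$. Inside it, draw a cycle $w_1w'_1w_2w'_2\dots w_kw'_k$ on new vertices. Join $w_i$ to $u_i$, and join $w'_i$ to $u_i$ and $u_{i+1}$, with indices modulo $k$. Join one more new vertex to the whole new cycle. Doing this in every face gives a simple graph whose faces are triangles. No edge has been added between original vertices.
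\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:faces}]
Let $H=G[R]$ have $f$ faces. The null-homologous elements of the cycle space of $H$ are the boundaries of sets of faces of $H$, and they form a space of dimension $f-1$. Since $H$ is filling, its cycle space has dimension $g+f-1$, where $g$ is the Euler genus of the surface. So $\chi(H)=2-g-f$, and the Euler characteristics of the faces sum to $f$. Each of them is at most one, with equality only for a disk. Hence all faces of $H$ are open disks.

Let $F$ be the face containing $Q$. Any two faces of $G$ inside $F$ are joined by a sequence of faces of $G$ in which consecutive ones share an edge outside $H$. Such an edge has an end outside $R$, because $H$ is induced. The vertices outside $R$ of any one triangle lie in a single component of $G-R$. Following these sequences, we see that every face of $G$ inside $F$ has a vertex in $Q$, and that it has no vertex outside $Q\cup R$.
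\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crosscut}]
Let $F$ be the face of $G[R]$ containing $Q$. Cutting along $G[R]$ turns $F$ into a triangulated polygon whose sides form the boundary walk of $F$. The walk $J$ lifts to a walk between two corners of the polygon. If the corners coincide, then $J$ is homotopic to a trivial walk.

Otherwise $J$ divides the polygon into two parts. The set $B$ is empty or connected, and it is disjoint from $J$, so one of the parts contains no vertex of $B$. This part has no side in $E'$. Indeed, it contains the triangle on each of its sides, and by Proposition~\ref{prop:faces} the third vertex of a triangle on a side in $E'$ belongs to $Q$, and hence to $B$. The sides of the polygon in this part form the required walk.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hex}]
Let $A$ be the component of $\Delta-Y$ containing $a$. Call an edge \emph{mixed} if exactly one of its ends is in $A$. Its other end is then in $Y$. Each triangle has zero or two mixed edges, so the mixed boundary edges are paired by sequences of mixed edges in which consecutive edges share a triangle. Each of the two boundary arcs from $a$ to $c$ has an odd number of mixed edges. So one of these sequences runs from one arc to the other. The ends in $Y$ of consecutive edges of this sequence are equal or adjacent, and they contain the required path.
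\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:annulus}]
Let $J_k$ be the ear that defines $C_k$, with ends $p'_{a_k}$ and $p''_{b_k}$. Both $a_k$ and $b_k$ are within $10$ of $30k$. The ears are disjoint, so their ends do not interleave on the boundary of $\Delta$. Hence the two copies of the branch run in opposite directions along this boundary.

For $k\in\{1,2\}$, the part of $\Delta$ between $J_k$ and $J_{k+1}$ is a disk bounded by these two ears and by the paths $p'_{a_k}\dots p'_{a_{k+1}}$ and $p''_{b_k}\dots p''_{b_{k+1}}$. The map to $\Sigma$ identifies the two copies of the subpath with indices from $\max(a_k,b_k)$ to $\min(a_{k+1},b_{k+1})$. It identifies no other points of this disk. The identified arcs run in opposite directions, so the image is an annulus, and its boundary cycles are $C_k$ and $C_{k+1}$.

The two annuli meet exactly in $C_2$, and their union is the required annulus. It contains $p_{60}$, and this vertex lies on neither $C_1$ nor $C_3$.
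\end{proof}

\end{document}
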